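\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\UL}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\Alex}{\mathbf A}
\newcommand{\ee}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\rr}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\zero}{\mathbf 0}
\newcommand{\lkv}{\boldsymbol\ell}
\newcommand{\loc}[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
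\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Immersed concordances without surgery]{Immersed concordances and the $H$-function without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Gorsky proved inequalities between the $H$-functions of two links joined by an immersed concordance. We give a short proof which uses no surgeries, $d$-invariants or link Floer TQFT. We trade the double points for split Hopf links and cut the resulting planar surface into two sequences of births and band fusions. On a grid diagram a fusion leaves the chain complex unchanged and can only lower the Alexander filtration. This observation, with the formulas for connected sums and mirror images, yields all the inequalities.
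\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An \emph{immersed concordance} between $n$-component links $\LL_1$ and $\LL_2$ is a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ of oriented annuli, smoothly and properly immersed in $S^3\times[1,2]$, such that $\Sigma_i$ runs from the $i$-th component of $\LL_1\subset S^3\times\{1\}$ to the $i$-th component of $\LL_2\subset S^3\times\{2\}$. Its only singularities are transverse double points in the interior. The basic example is the trace of a sequence of crossing changes.

The $H$-function of a link goes back to Rasmussen \cite{Ras} for knots and to Gorsky and N\'emethi \cite{GN} for L-space links. Borodzik and Gorsky \cite{BG} defined it for all links, along with a translate $J\colon\Z^n\to\Z$. Their results on splitting numbers and on deformations of singularities rest on the following theorem \cite[Theorem 6.1]{BG}.

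\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\Sigma$ be an immersed concordance from $\LL_1$ to $\LL_2$ with only positive double points. Let $r_i$ be the number of self-intersections of $\Sigma_i$. Assign every intersection point of two different annuli to one of these two, and let $k_i$ be the number of points assigned to $\Sigma_i$. Then for all $\mm\in\Z^n$
\[J_1(\mm+\kk)\le J_2(\mm)\le J_1(\mm-\rr).\]
\end{theorem*}

The crossing change inequalities \cite[Theorem 6.20]{BG} are the case of one double point; see Corollary~\ref{cor:single}.

The proof in \cite{BG} expresses $H$ through $d$-invariants by the large surgery theorem for links \cite{MO}. It blows up the double points, builds a definite cobordism between the surgeries, follows Spin$^c$ structures through it, and applies the inequality of \cite{OS03}. Each of the two bounds needs its own cobordism. A second approach uses Zemke's link Floer TQFT and its grading formulas \cite{Z1,Z2}. In this way Alishahi, Gorsky and Liu \cite{AGL} recover the inequalities for a crossing between different components, and their tools also apply to a blown-up concordance. That deduction is brief, but it depends on the construction of the TQFT and on the behavior of $HF^\infty$ under negative definite cobordisms.

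The proof below needs neither theory. Its Floer-theoretic input is the grid description of the link complex, the connected sum formula, the duality for mirror images, and the complexes of the Hopf links and the two-component unlink. None of these statements involves a cobordism. The argument has three steps.
\begin{itemize}
\item Drilling out the double points turns $\Sigma$ into an embedded planar cobordism which starts at the split union of $\LL_1$ and some Hopf links.
\item A middle level of this cobordism is reached from either end by adding split unknots and fusing components along bands.
\item Adding a split unknot or Hopf link is tensoring with one cycle, and a fusion is the identity map of a grid complex. So both ends map to the middle level, and duality reverses the map from $\LL_2$.
\end{itemize}
The signs of the double points matter only for the Alexander grading of one cycle in the Hopf link complex. Thus we get a single inequality for arbitrary signs (Theorem~\ref{thm:signed}), and the two bounds above come from reading $\Sigma$ in the two directions.

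Several ingredients are borrowed. Sarkar \cite{Sar} realized saddles by moving two $X$-markings in his combinatorial proof of the genus bound from $\tau$. Cavallo \cite{Ca1,Ca2} proved concordance invariance for link complexes with a single Alexander filtration by composing birth and band maps and dualizing to treat deaths. Our treatment of embedded surfaces follows the same plan. Replacing a double point by a Hopf link is a classical device. What we add is that, with one filtration for each component of the surface, these elementary maps suffice for the full theorem of \cite{BG}.

\subsection{Structure of the paper}
Section~\ref{sec:background} defines $H$ and $J$ and states the Floer-theoretic facts that we quote. Section~\ref{sec:local} constructs the chain maps. Section~\ref{sec:surfaces} composes them along a surface, and Section~\ref{sec:inequalities} reads off the inequalities.

\subsection{Notations and conventions}
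Links, bands and surfaces are oriented, and coefficients are in $\F=\Z/2\Z$. We write $\LL^*$ for the mirror image of $\LL$ and $\sqcup$ for split union. Vectors are bold, $\ee_i$ is the $i$-th basis vector, and $\preceq$ is the coordinatewise order. Theorem numbers in \cite{BG} refer to the arXiv preprint.

We orient $S^3\times[1,2]$ as a spherical shell in $\R^4$. Then changing a negative crossing to a positive one traces out a positive double point, as in \cite{BG}. A double point is \emph{monochromatic} if both of its sheets lie on the same annulus, and \emph{multicolored} otherwise.

\section{Link Floer complexes and the $H$-function}\label{sec:background}

\subsection{The functions $H$ and $J$}
Let $\LL=L_1\cup\dots\cup L_N$ and let $C(\LL)$ be the complex $CFL^-(\LL)$ of \cite{OS08}. It is a finitely generated free complex over $\F[U_1,\dots,U_N]$. A basis element $x$ has a degree $M(x)\in\Z$ and an Alexander grading $\Alex(x)\in\Z^N+\lkv$, where
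\[\lkv=(\ell_1,\dots,\ell_N),\qquad \ell_i=\tfrac12\lk(L_i,\LL\smallsetminus L_i).\]
The variable $U_i$ lowers $M$ by $2$ and $\Alex$ by $\ee_i$. By a \emph{monomial} we mean a basis element times a product of variables. For $\vv\in\Q^N$, the monomials with $\Alex\preceq\vv$ span a subcomplex $A^-(\LL,\vv)$. The homology of $C(\LL)$ is $\F[U]$, with generator in degree $0$ and every $U_i$ acting as $U$.

\begin{definition}
The number $-2H_\LL(\vv)$ is the largest degree of a homogeneous cycle in $A^-(\LL,\vv)$ which is not a boundary in $C(\LL)$. For $\mm\in\Z^N$ we put $J_\LL(\mm)=H_\LL(\mm+\lkv)$.
\end{definition}

In \cite{BG}, $-2H_\LL(\vv)$ is the top degree of the free part of $H_*(A^-(\LL,\vv))$. The definitions agree: a high power of $U_1\cdots U_N$ sends $C(\LL)$ into $A^-(\LL,\vv)$, so the kernel of $H_*(A^-(\LL,\vv))\to\F[U]$ is exactly the torsion.

\subsection{Three standard facts}
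A grid diagram $G$ has sets of markings $\X$ and $\OO$, placed at centers of cells. Its complex $C^-(G)$ has one variable for each $O$-marking and is generated by grid states, which are certain finite sets of lattice points. As a complex graded by $M$, it depends only on $\OO$. Define a symmetric bilinear form on formal sums of points of the plane by
\[
\langle u,w\rangle=\begin{cases}\frac12&\text{if }(u_1-w_1)(u_2-w_2)>0,\\ 0&\text{otherwise.}\end{cases}
\]
If $\X_K$ and $\OO_K$ are the markings on a component $K$, the corresponding Alexander grading of a state $x$ is
\begin{equation}\label{eq:alex}
A_K(x)=\bigl\langle x-\tfrac12(\X+\OO),\,\X_K-\OO_K\bigr\rangle-\tfrac12(|\OO_K|-1).
\end{equation}
Each variable belonging to $K$ lowers $A_K$ by one and preserves the other Alexander gradings.

\begin{theorem}[{\cite{MOS}, \cite[Section 1]{MOST}}]\label{thm:grid}
Let $G$ be a grid diagram of $\LL$, and choose one $O$-marking on each component. Over the polynomial ring in the chosen variables, $C^-(G)$ and $C(\LL)$ are graded and filtered chain homotopy equivalent.
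\end{theorem}

\begin{theorem}[{\cite[Theorem 11.1]{OS08}}]\label{thm:sum}
For a connected sum along components $K\subset\LL$ and $K'\subset\LL'$ there is a graded and filtered equivalence
\[C(\LL\#\LL')\simeq C(\LL)\otimes_{\F[U]}C(\LL'),\]
where $U$ acts on the factors by the variables of $K$ and $K'$. The Alexander grading of $K\#K'$ is the sum of those of $K$ and $K'$.
\end{theorem}

The third fact comes directly from the definition of $C(\LL)$. Reversing the orientation of the Heegaard surface mirrors the link, and turns disks from $x$ to $y$ into disks from $y$ to $x$ with the same multiplicities. Hence
\begin{equation}\label{eq:mirror}
\begin{gathered}
C(\LL^*)\simeq\Hom_{\F[U_1,\dots,U_N]}\bigl(C(\LL),\F[U_1,\dots,U_N]\bigr),\\
\Alex(x^*)=-\Alex(x),\qquad M(x^*)=1-N-M(x).
\end{gathered}
\end{equation}
The additive constants are fixed by the usual normalizations: the support of $\widehat{HFL}$ is symmetric about $\zero$, and the total homology of $\widehat{CFL}$ occupies the degrees from $1-N$ to $0$ \cite[Section 1]{OS08}.

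\begin{example}\label{ex:hopf}
Let $\TT_0$ be the two-component unlink, and let $\TT_{\pm1}$ be the Hopf link with linking number $\pm1$. Genus zero Heegaard diagrams give the following well-known complexes (for the Hopf links see, e.g., \cite[Section 2.4]{AGL} with $V_i=1$). We list the nonzero differentials.
\begin{align*}
\TT_0:&\quad \partial b=(U_1+U_2)a, &&\Alex(a)=\Alex(b)=(0,0);\\
\TT_{1}:&\quad \partial c=U_1a+b,\quad \partial d=U_2a+b, &&\Alex(a)=-\Alex(b)=(\tfrac12,\tfrac12),\\
& &&\Alex(d)=-\Alex(c)=(\tfrac12,-\tfrac12);\\
\TT_{-1}:&\quad \partial a^*=U_1c^*+U_2d^*,\quad \partial b^*=c^*+d^*, &&\Alex(c^*)=-\Alex(d^*)=(\tfrac12,-\tfrac12).
\end{align*}
So, for either ordering of the components, the homology of $C(\TT_\varepsilon)$ is generated by a cycle $z_\varepsilon$ with
\[\Alex(z_0)=(0,0),\qquad \Alex(z_{\pm1})=(\tfrac12,\pm\tfrac12).\]
\end{example}

\section{Local maps}\label{sec:local}

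\subsection{Colored links}
Fix $n$. A \emph{colored link} is a link whose components carry colors from $\{1,\dots,n\}$, with one distinguished component of each color. An $n$-component link is colored by the numbering of its components.

For a colored link $\LL$ we regard $C(\LL)$ as a complex over $S=\F[U_1,\dots,U_n]$, using the variables of the distinguished components. If $\vv$ is a vector indexed by the components, let $\overline\vv\in\Q^n$ be obtained by adding up the entries of each color. In particular, every monomial has a colored Alexander grading $\overline\Alex\in\Q^n$.

\begin{definition}
A \emph{local map of shift} $\bs\in\Q^n$ is an $S$-linear, degree-preserving quasi-isomorphism $C(\LL)\to C(\LL')$ which takes each monomial $x$ to a sum of monomials with $\overline\Alex\preceq\overline\Alex(x)+\bs$. We write $\LL\loc{\bs}\LL'$ if such a map exists.
\end{definition}

Shifts add under composition. If $\LL'$ has $n$ components, a local map sends $A^-(\LL,\vv)$ into $A^-(\LL',\overline\vv+\bs)$. It also preserves degrees and is injective on the total homology. Therefore, for such $\LL'$,
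\begin{equation}\label{eq:monotone}
\LL\loc{\bs}\LL'\quad\text{implies}\quad H_{\LL'}(\overline\vv+\bs)\le H_\LL(\vv)\ \text{ for all }\vv.
\end{equation}

\subsection{Fusions}
A \emph{fusion} is a band move joining two different components of the same color. The new component keeps this color, and is distinguished if one of the old ones was.

\begin{lemma}\label{lem:fusion}
If $\LL'$ is obtained from $\LL$ by a fusion, then $\LL\loc{\zero}\LL'$.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\fill[gray!25] (-.5,-.5) rectangle (.5,.5);
\draw[gray] (-1,-1) grid (1,1);
\fill (0,0) circle (1.5pt);
\node at (.17,-.19) {\scriptsize $q$};
\end{scope}}
\draw[thick,->] (-2,-.5)--(-.5,-.5)--(-.5,1.6);
\draw[thick,->] (2,.5)--(.5,.5)--(.5,-1.6);
\node[fill=white,inner sep=1pt] at (-.5,-.5) {\small $X$};
\node[fill=white,inner sep=1pt] at (.5,.5) {\small $X$};
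\node at (-1.7,1.2) {$G$};
\begin{scope}[xshift=6cm]
\draw[thick,->] (-2,-.5)--(.5,-.5)--(.5,-1.6);
\draw[thick,->] (2,.5)--(-.5,.5)--(-.5,1.6);
\node[fill=white,inner sep=1pt] at (.5,-.5) {\small $X$};
\node[fill=white,inner sep=1pt] at (-.5,.5) {\small $X$};
\node at (-1.7,1.2) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{A band move along the shaded square $Q$. There is no $O$-marking in the four cells shown.}\label{fig:band}
\end{figure}

\begin{proof}
Shrink the band to a small flat square $Q$ whose projection avoids the rest of the diagram. Turning it over if necessary, arrange that $\LL$ looks near $Q$ as on the left of Figure~\ref{fig:band}. Approximate the remainder of $\LL$ by horizontal and vertical segments in general position, with the vertical ones crossing over. For $Q$ small this gives a grid diagram $G$ of $\LL$ in which $Q$ is the unit square centered at a lattice point $q$. Moving the two $X$-markings to the other diagonal of $Q$ gives a diagram $G'$ of $\LL'$.

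The $O$-markings have not moved, so $C^-(G)=C^-(G')$ as graded complexes. In Theorem~\ref{thm:grid} we can use the same $O$-markings for the distinguished components of both links. Every variable has the same color in $G$ and $G'$. It thus suffices to show that the colored Alexander grading of a state $x$ does not go up. Summing \eqref{eq:alex} over the $c_j$ components of color $j$, with markings $\X_j$ and $\OO_j$, we find
\[\overline A_j(x)=\bigl\langle x-\tfrac12(\X+\OO),\,\X_j-\OO_j\bigr\rangle-\tfrac12(|\OO_j|-c_j).\]

Let $i$ be the color of the band. Passing to $G'$ lowers $c_i$ by one and adds
\[D=\mathrm{nw}+\mathrm{se}-\mathrm{sw}-\mathrm{ne}\]
to $\X$ and to $\X_i$, where the four terms are the corners of $Q$. If $u\notin Q$, the terms of $\langle u,D\rangle$ cancel in pairs. Within $Q$ we have
\[\langle q,D\rangle=-1,\qquad\langle\mathrm{sw},D\rangle=\langle\mathrm{ne},D\rangle=-\tfrac12,\qquad\langle\mathrm{nw},D\rangle=\langle\mathrm{se},D\rangle=0.\]
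Hence $\langle\X,D\rangle=\langle\X_i,D\rangle=-1$ and $\langle D,D\rangle=1$, while $D$ pairs to zero with every $O$-marking and with $\X_j$ for $j\ne i$. So $\overline A_j$ is unchanged for $j\neq i$, and $\overline A_i(x)$ changes by
\[\langle x,D\rangle-\tfrac12\langle\X,D\rangle-\tfrac12\langle D,\X_i\rangle-\tfrac12\langle D,D\rangle-\tfrac12=\langle x,D\rangle.\]
This is $-1$ if $q\in x$ and $0$ otherwise.
\end{proof}

\subsection{Split unknots and Hopf links}
In the next lemma the added components are not distinguished.

\begin{lemma}\label{lem:split}
Let $\LL$ be a colored link.
\begin{itemize}
\item[(a)] If $\bigcirc$ is an unknot of any color, then $\LL\loc{\zero}\LL\sqcup\bigcirc$.
\item[(b)] If $\varepsilon=\pm1$ and the components of $\TT_\varepsilon$ have colors $i$ and $j$, possibly equal, then $\LL\loc{\bs}\LL\sqcup\TT_\varepsilon$ with $\bs=\frac12(\ee_i+\varepsilon\ee_j)$.
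\end{itemize}
\end{lemma}

\begin{proof}
For $\varepsilon\in\{0,\pm1\}$, sum a component of $\LL$ with the first component of $\TT_\varepsilon$. Theorem~\ref{thm:sum} and Example~\ref{ex:hopf} give a degree-preserving, $S$-linear chain map
\[C(\LL)\to C(\LL\#\TT_\varepsilon),\qquad x\mapsto x\otimes z_\varepsilon,\]
which adds $\Alex(z_\varepsilon)$ to the Alexander grading. Both tensor factors are free over $\F[U]$ and have homology $\F[U]$. By the algebraic K\"unneth theorem, the map is a quasi-isomorphism.

Since $\LL\#\TT_0=\LL\sqcup\bigcirc$, this proves (a). For (b), use (a) to add an unknot of color $i$, and then sum this unknot with $\TT_\varepsilon$.
\end{proof}

\subsection{Mirror images}

\begin{lemma}\label{lem:dual}
Suppose that $\LL$ and $\MM$ both have $n$ components. If $\LL^*\loc{\zero}\MM^*$, then $\MM\loc{\zero}\LL$.
\end{lemma}

\begin{proof}
Let $f$ be the given map. By \eqref{eq:mirror}, its transpose is a degree-preserving, $S$-linear chain map $C(\MM)\to C(\LL)$. A term $U^{\uu}y$ of $f(x)$ satisfies $\Alex(y)-\uu\preceq\Alex(x)$, or equivalently $\Alex(x^*)-\uu\preceq\Alex(y^*)$. So the transpose has shift $\zero$.

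It is a quasi-isomorphism because $f$ is a chain homotopy equivalence once the filtrations are forgotten. Indeed, the cone of $f$ is an acyclic, finitely generated, free graded complex over $S$. Cancel entries equal to $1$ in its differential until none is left. If a basis element survived, one of maximal degree would be a cycle and not a boundary. Thus the cone is contractible.
\end{proof}

\section{Planar cobordisms and immersed concordances}\label{sec:surfaces}

\subsection{Embedded surfaces}
We use the standard normal form for an embedded cobordism from $\LL$ to $\LL'$: after an isotopy, the births come first, the saddles occur simultaneously, and the deaths come last. See \cite{KSS}, or \cite[Lemma 2.1]{Sar}, whose proof applies unchanged to links. In other words, there are unlinks $\UL$, $\UL'$ and a family of disjoint bands which turns $\LL\sqcup\UL$ into $\LL'\sqcup\UL'$.

\begin{proposition}\label{prop:planar}
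Let $\LL$ be a colored link and $\LL'$ an $n$-component link. Let $F_1,\dots,F_n\subset S^3\times[1,2]$ be disjoint, embedded, connected surfaces of genus zero, where $F_i$ is a cobordism from the part of $\LL$ of color $i$ to the $i$-th component of $\LL'$. Then $\LL\loc{\zero}\LL'$.
\end{proposition}

\begin{proof}
Put $F_1\cup\dots\cup F_n$ in normal form, and give the color $i$ to all circles and bands in $F_i$. Let $c_i$, $b_i$ and $d_i$ be the numbers of components of color $i$ in $\LL$, $\UL$ and $\UL'$, respectively. As $\chi(F_i)=1-c_i$, the number of bands of color $i$ is
\[(c_i+b_i-1)+d_i.\]

Form the graph whose vertices are the $c_i+b_i$ circles of color $i$ in $\LL\sqcup\UL$ and whose edges are these bands. It is connected, because $F_i$ is. For every $i$, perform the $c_i+b_i-1$ band moves of a spanning tree. They are fusions, and they produce a link $\MM$ with one component of each color. Lemmas~\ref{lem:split}(a) and~\ref{lem:fusion} give
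\[\LL\loc{\zero}\LL\sqcup\UL\loc{\zero}\MM.\]

The remaining $d_i$ bands of color $i$ turn one circle into $d_i+1$ circles, so each of them splits a component. Read backwards, they are fusions leading from $\LL'\sqcup\UL'$ to $\MM$. The same two lemmas, applied to the mirror images, give $(\LL')^*\loc{\zero}\MM^*$. By Lemma~\ref{lem:dual}, $\MM\loc{\zero}\LL'$.
\end{proof}

\subsection{Double points}
Let $\Sigma$ be an immersed concordance from $\LL_1$ to $\LL_2$. At each double point $p$, order the two sheets arbitrarily. Let $\Sigma_{i(p)}$ and $\Sigma_{j(p)}$ be the annuli containing the first and the second sheet, and let $\varepsilon(p)=\pm1$ be the sign of $p$.

\begin{proposition}\label{prop:immersed}
We have $\LL_1\loc{\bs}\LL_2$, where $\bs=\frac12\sum_p\bigl(\ee_{i(p)}+\varepsilon(p)\ee_{j(p)}\bigr)$.
\end{proposition}

\begin{proof}
Join the double points to $S^3\times\{1\}$ by disjoint arcs which otherwise miss $\Sigma$. Remove a small ball around each double point, together with a thin tube around its arc. What remains of $S^3\times[1,2]$ is again a product. Its inner boundary is the connected sum of $S^3\times\{1\}$ with the boundaries of the balls, so it meets $\Sigma$ in
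\[\LL=\LL_1\sqcup\bigsqcup_p\TT_{\varepsilon(p)}.\]
The Hopf link at $p$ has colors $i(p)$ and $j(p)$. By Lemma~\ref{lem:split}(b), $\LL_1\loc{\bs}\LL$. The annuli have become disjoint embedded annuli with holes, so $\LL\loc{\zero}\LL_2$ by Proposition~\ref{prop:planar}.
\end{proof}

\section{Inequalities for the $J$-function}\label{sec:inequalities}

Write $H_1,J_1,\lkv_1$ and $H_2,J_2,\lkv_2$ for the invariants of $\LL_1$ and $\LL_2$. We prove the theorem of Borodzik and Gorsky together with a version for arbitrary signs.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be an immersed concordance from $\LL_1$ to $\LL_2$ whose double points are all positive. Let $r_i$ count the monochromatic double points of $\Sigma_i$. Assign each multicolored double point to one of the two annuli through it, and let $k_i$ count the points assigned to $\Sigma_i$. Then for all $\mm\in\Z^n$
\[J_1(\mm+\kk)\le J_2(\mm)\le J_1(\mm-\rr).\]
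\end{theorem}

In \cite{BG} the assignment is recorded by writing the number of points of $\Sigma_i\cap\Sigma_j$ as a sum $\eta_{ij}^1+\eta_{ij}^2$. This gives the same vectors $\kk$.

\begin{theorem}\label{thm:signed}
Let $\Sigma$ be any immersed concordance from $\LL_1$ to $\LL_2$, with the sheets ordered at each double point. Let $\bt$ be the sum of $\ee_{i(p)}$ over the positive monochromatic and the negative multicolored double points $p$. Then $J_2(\mm+\bt)\le J_1(\mm)$ for all $\mm\in\Z^n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:signed}}
A multicolored double point changes the linking number of the two components involved by its sign. So it contributes $\frac12\varepsilon(p)(\ee_{i(p)}+\ee_{j(p)})$ to $\lkv_2-\lkv_1$, while a monochromatic one contributes nothing. With $\bs$ as in Proposition~\ref{prop:immersed}, the contribution of $p$ to $\bs-(\lkv_2-\lkv_1)$ is therefore:
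\[
\begin{array}{c|cc}
&\varepsilon(p)=1&\varepsilon(p)=-1\\ \hline
\text{monochromatic}&\ee_{i(p)}&\zero\\
\text{multicolored}&\zero&\ee_{i(p)}
\end{array}
\]
Thus $\lkv_1+\bs=\lkv_2+\bt$. Proposition~\ref{prop:immersed} and \eqref{eq:monotone} give
\[J_2(\mm+\bt)=H_2(\mm+\lkv_1+\bs)\le H_1(\mm+\lkv_1)=J_1(\mm).\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
For $\Sigma$ itself $\bt=\rr$, and Theorem~\ref{thm:signed} gives the right-hand inequality.

Now reflect the interval $[1,2]$ and reverse the orientation of $\Sigma$. The result is an immersed concordance from $\LL_2$ to $\LL_1$. Its double points are all negative, since the reflection reverses the ambient orientation. At each multicolored point, put first the sheet on the annulus to which the point was assigned. Then $\bt=\kk$, and Theorem~\ref{thm:signed} gives the left-hand inequality.\qed

\subsection{A crossing change and a pair of pants}

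\begin{corollary}[{\cite[Theorem 6.20]{BG}}]\label{cor:single}
Suppose that making one negative crossing of $\LL_1$ positive produces $\LL_2$. Let $\mm\in\Z^n$.
\begin{itemize}
\item[(a)] If both strands lie on the $i$-th component, then
\[J_2(\mm+\ee_i)\le J_1(\mm)\le J_2(\mm).\]
\item[(b)] If the strands lie on components $i\ne j$, then
\[J_2(\mm)\le J_1(\mm)\le\min\{J_2(\mm-\ee_i),\,J_2(\mm-\ee_j)\}.\]
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the trace of the crossing change. In (a) we have $\rr=\ee_i$ and $\kk=\zero$. In (b) we have $\rr=\zero$, and $\kk$ may be either $\ee_i$ or $\ee_j$.
\end{proof}

Proposition~\ref{prop:planar} also covers the elementary sprouting cobordisms of \cite{BG}.

\begin{corollary}\label{cor:pants}
Let $\LL_1$ and $\LL_2$ have $n$ and $n+1$ components. Suppose they cobound an embedded surface made of annuli joining their $i$-th components for $i\le n$, $i\ne k$, and a pair of pants joining the $k$-th component of $\LL_1$ to the components $k$ and $n+1$ of $\LL_2$. Give these last two components the color $k$, and let $\lambda$ be their linking number. Then for all $\mm\in\Z^{n+1}$
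\[J_1(\overline\mm+\lambda\ee_k)\le J_2(\mm).\]
\end{corollary}

\begin{proof}
Turning the surface upside down, we get $\LL_2\loc{\zero}\LL_1$ from Proposition~\ref{prop:planar}. The total linking number of two different colors is the same at both ends, so $\overline{\lkv_2}=\lkv_1+\lambda\ee_k$. Apply \eqref{eq:monotone} with $\vv=\mm+\lkv_2$.
\end{proof}

\begin{remark}
The preprint version of \cite[Theorem 6.3]{BG} states this without the term $\lambda\ee_k$. For $\lambda\le0$ that statement follows, because $J_1$ is non-increasing. In general the term is needed: if $\LL_1$ is the unknot and $\LL_2=\TT_1$, then $J_1(-2)=2$, whereas $J_2(-1,-1)=1$ by Example~\ref{ex:hopf}.
\end{remark}

\end{document}
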